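\documentclass[11pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathcal F_\alpha}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sp}[1]{\textnormal{(S$_{#1}$)}}
\newcommand{\Ip}[1]{\textnormal{(I$_{#1}$)}}

\title[Density theorems for mixed-norm Fock spaces]
{A Short Proof of the Density Theorems for Gaussian Mixed-Norm Fock Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang and Tien have described the sampling and interpolating sets of the
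radial--angular Fock spaces $\mathcal F_\alpha^{p,q}$, $0<p,q\le\infty$, in
terms of Beurling densities. We give a short proof of their two theorems in
full, including non-separated sampling sets, the little space
$f_\alpha^{p,\infty}$, and the existence of bounded linear right inverses.

The Fock projection almost commutes with the weights $e^{-\varepsilon|z-w|}$.
Together with one maximal inequality, this shows that sampling and
interpolation are each equivalent to a pointwise estimate in which $p$ and
$q$ do not occur. Necessity and sufficiency then both follow from the
Hilbert case. The proof needs no Wiener-type lemma, duality, or frame
expansion.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The classical threshold and the mixed-norm scale}

In the Bargmann--Fock space with Gaussian parameter $\alpha>0$, the single
number $\alpha/\pi$ decides both whether a function can be recovered stably
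from its values on a separated set and whether those values can be
prescribed freely \cite{Lyu,Seip,SW}. Fang and Tien \cite{FT} proved that
the same number governs a two-parameter scale in which angular and radial
integrability are measured separately. Our aim is to obtain their result by
a short, direct argument.

Let $0<p,q\le\infty$ and put $1/\infty=0$. Write $M_p(f,r)$ for the $L^p$
quasi-norm of $t\mapsto f(re^{it})$ with respect to $dt/2\pi$ on
$[0,2\pi)$, and set
\[
\widetilde f(z):=f(z)e^{-\frac\alpha2|z|^2}.
\]
An entire function $f$ belongs to $\F^{p,q}$ when the quantity
\[
\|f\|_{\F^{p,q}}:=\Bigl(\alpha q\int_0^\infty M_p(\widetilde f,r)^q\,r\,dr
\Bigr)^{\frac1q}\quad(q<\infty),
\qquad
\|f\|_{\F^{p,\infty}}:=\sup_{r\ge0}M_p(\widetilde f,r)
\]
is finite. The little space $f_\alpha^{p,\infty}$ is the closed subspace of
$\F^{p,\infty}$ on which $M_p(\widetilde f,r)\to0$ as $r\to\infty$. The
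Hilbert Fock space is $\F^2=\F^{2,2}$.

Throughout, $\Lambda\subset\C$ is locally finite, and
$A_k:=\{k\le|z|<k+1\}$ for $k=0,1,\dots$. The sequence space
$\ell^{p,q}(\Lambda)$ is defined by the quasi-norm
\[
\|b\|_{\ell^{p,q}}:=
\Bigl\|\bigl(\|b|_{\Lambda\cap A_k}\|_{\ell^p}\bigr)_{k\ge0}\Bigr\|_{\ell^q}.
\]
Its closed subspace $\ell_0^{p,\infty}(\Lambda)$, for $q=\infty$, consists
of the sequences with $\|b|_{\Lambda\cap A_k}\|_{\ell^p}\to0$.

\subsection{The restriction map and the problem}

As in \cite{FT}, values are normalized by a polynomial weight:
\[
\omega(z):=(1+|z|)^{\nu},\quad \nu:=\frac1q-\frac1p,
\qquad
Rf=R_{\alpha,\Lambda}^{p,q}f:=
\bigl(\omega(\lambda)\widetilde f(\lambda)\bigr)_{\lambda\in\Lambda}.
\]
The set $\Lambda$ is \emph{sampling} for $\F^{p,q}$ if
$\|Rf\|_{\ell^{p,q}}$ and $\|f\|_{\F^{p,q}}$ are comparable on $\F^{p,q}$.
It is \emph{interpolating} for $\F^{p,q}$ if $R$ maps $\F^{p,q}$ boundedly
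onto $\ell^{p,q}(\Lambda)$, and for $f_\alpha^{p,\infty}$ if $R$ maps
$f_\alpha^{p,\infty}$ boundedly onto $\ell_0^{p,\infty}(\Lambda)$.

The problem is to carry these properties from $(2,2)$ to an arbitrary pair
$(p,q)$, and back. The spaces involved need not be locally convex, and their
quasi-norms single out the origin.

\subsection{Earlier work}

The proof in \cite{FT} treats the two directions by different methods.
Sufficiency uses dual frames and Lagrange functions, localized by Sun's
Wiener lemma \cite{Sun}, and a synthesis theorem proved shell by shell.
Necessity passes to matrices over an auxiliary lattice, moves lower bounds
to $\ell^\infty$ by a commutator argument, and then applies the stability
theorem of Shin and Sun \cite{ShinSun}. For interpolation it also uses a
pairing with a weighted dual space. Both directions draw on the structure
theory in \cite{FT2}.

For one-exponent weighted Fock spaces with $1\le p\le\infty$, Gr\"ochenig,
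Haimi, Ortega-Cerd\`a and Romero \cite{GHOR} showed that sampling and
interpolation do not depend on $p$, again through a Wiener-type lemma.

Several ideas below are borrowed. Commuting a localized operator with slowly
varying cutoffs is Sj\"ostrand's method \cite{Sj}; see also
\cite{ABK,ShinSun,Tes}. The closest precedent is \cite[Section~5]{FT}, from
which we take the idea of centering the cutoff at an arbitrary point $w$ so
that the factor $(1+|w|)^\nu$ cancels. Obtaining decay from small
exponential weights is familiar from \cite{CT,Jaf}. Our maximal function is
an exponential version of Peetre's \cite{Pee}. Tilings adapted to the annuli
appear in \cite{FT2}, and radial convolutions on radial--angular spaces are
estimated by rotation in \cite{DL}. The routine arguments about separation
are classical and also occur in \cite{FT}. What we add is the direct
application of the commutator to the Fock projection, which yields the
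pointwise criteria of Theorems~\ref{thm:S} and~\ref{thm:I}.

\subsection{Main results}

Let $B(z,r)$ be the open disk with center $z$ and radius $r$. A set is
\emph{separated} if the distances between its distinct points are bounded
away from zero. It is \emph{relatively separated} if the number of its
points in a unit disk is uniformly bounded. Put
\[
D^-(\Lambda):=\liminf_{r\to\infty}\inf_{z}
\frac{\#(\Lambda\cap B(z,r))}{\pi r^2},
\qquad
D^+(\Lambda):=\limsup_{r\to\infty}\sup_{z}
\frac{\#(\Lambda\cap B(z,r))}{\pi r^2},
\]
and let $D^-_{\mathrm{sep}}(\Lambda)$ be the supremum of $D^-(\Gamma)$ over
separated $\Gamma\subset\Lambda$. We call $\Lambda$ \emph{admissible} (for
the exponent $p$) if $p=\infty$ or $\Lambda$ is relatively separated.

The following two theorems are due to Fang and Tien
\cite[Theorems~1.1 and~1.2]{FT}. In both, $\alpha>0$, $0<p,q\le\infty$, and
$\Lambda$ is any locally finite set.

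\begin{theorem}[Sampling]\label{thm:sampling}
The set $\Lambda$ is sampling for $\F^{p,q}$ exactly when it is admissible
and $D^-_{\mathrm{sep}}(\Lambda)>\alpha/\pi$.
\end{theorem}

\begin{theorem}[Interpolation]\label{thm:interpolation}
The following are equivalent:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\Lambda$ is interpolating for $\F^{p,q}$;
\item $\Lambda$ is interpolating for $f_\alpha^{p,\infty}$;
\item $\Lambda$ is separated and $D^+(\Lambda)<\alpha/\pi$.
\end{enumerate}
When they hold, the restriction maps in \textnormal{(a)} and
\textnormal{(b)} have bounded linear right inverses.
\end{theorem}

\subsection{Plan of the proof}

We measure functions and sequences by one quasi-norm $N$, built from suprema
over polar cells. The radial--angular geometry enters through a single
maximal inequality for $N$, proved for all exponents at once.

Next we multiply by $\theta(z)=e^{-\eps|z-w|}$ and restore analyticity with
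the Fock projection, at the cost of an error of relative size $\eps$. For
sampling, the error is absorbed, and we find that a function is controlled
at each point by exponentially damped samples. For interpolation, the error
is removed by iteration, and we obtain exponentially decaying Lagrange
functions. Neither conclusion mentions $p$ or $q$, and each implies the
original property for all exponents. So the same two equivalences give
necessity and sufficiency.

Apart from textbook analysis, the only result quoted is the Hilbert density
theorem for separated sets, on which \cite{FT} also rests.

\subsection{Organization}

Section~\ref{sec:tools} contains the maximal inequality.
Section~\ref{sec:local} restates sampling and interpolation in terms of $N$,
and Section~\ref{sec:transfer} proves the pointwise criteria. Sufficiency
and necessity are deduced in Sections~\ref{sec:suff} and~\ref{sec:nec}.

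\section{Analytic tools}\label{sec:tools}

Constants in $\lesssim$ and $\asymp$ may depend on $\alpha,p,q,\Lambda$ and
on decay rates denoted by $c$, but not on functions, sequences or points.
They do not depend on the parameter $\eps$ until it has been fixed. We put
$s:=\min\{1,p,q\}$ and write $dA$ for area measure.

A sequence on $\Lambda$ is regarded as a function on $\C$ that vanishes off
$\Lambda$, and $\delta_w:=\one_{\{w\}}$. A function is \emph{tempered} if
its modulus is at most $C(1+|z|)^m$ for some $C$ and $m$. Let
\[
\HH:=\{\widetilde f: f\text{ entire}\}.
\]
This space is closed under locally uniform limits, and Montel's theorem
applies to it.

\subsection{The Hilbert case and three local facts}

\begin{theorem}[Seip \cite{Seip}, Seip--Wallst\'en \cite{SW}]\label{thm:seip}
A separated set $\Gamma$ is sampling for $\F^2$ if and only if
$D^-(\Gamma)>\alpha/\pi$, and interpolating for $\F^2$ if and only if
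$D^+(\Gamma)<\alpha/\pi$.
\end{theorem}

In our normalization the Fock projection is
\[
Pv(z):=\int_\C K(z,\zeta)v(\zeta)\,dA(\zeta),
\qquad
K(z,\zeta):=\frac\alpha\pi\,
e^{\alpha z\overline\zeta-\frac\alpha2|z|^2-\frac\alpha2|\zeta|^2}.
\]
Here $|K(z,\zeta)|=\frac\alpha\pi e^{-\frac\alpha2|z-\zeta|^2}$, and
$Pv\in\HH$ for every tempered measurable $v$.

\begin{lemma}\label{lem:local}
Let $u\in\HH$ and $z\in\C$. Then
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $|u(z)|^s\lesssim\int_{B(z,1)}|u|^s\,dA$;
\item $|u(z)|\lesssim|u(z')|+|z-z'|\sup_\C|u|$ whenever $0<|z-z'|\le1$;
\item $Pu(z)=u(z)$ if $u$ is tempered.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $u=\widetilde f$. The entire function
$F(\zeta):=f(\zeta)e^{-\alpha\overline z\zeta+\frac\alpha2|z|^2}$ satisfies
\[
F(z)=u(z),\qquad
|F(\zeta)|=|u(\zeta)|e^{\frac\alpha2|\zeta-z|^2},\qquad
K(z,\zeta)u(\zeta)=\frac\alpha\pi F(\zeta)e^{-\alpha|\zeta-z|^2}.
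\]
Now (a) follows from subharmonicity of $|F|^s$, (b) from Cauchy's estimate
for $F'$ on $B(z,1)$, and (c) from the mean value property of $F$ on circles
centered at $z$.
\end{proof}

\subsection{The cell quasi-norm}

For a Borel function $v$ on $\C$, let $\|v\|_{p,q}$ be the $L^q(\C,dA)$
quasi-norm of the radial function $z\mapsto M_p(v,|z|)$. Then
$\|f\|_{\F^{p,q}}$ is a constant multiple of $\|\widetilde f\|_{p,q}$.

Partition each $A_k$ into $2k+1$ congruent half-open sectors, called
\emph{cells}. A cell has area $\pi$ and diameter at most $1+2\pi<8$. It
follows that a unit disk meets at most $81$ cells, and that $\Lambda$ is
relatively separated if and only if $\#(\Lambda\cap Q)$ is bounded over all
cells $Q$.

For an arbitrary function $u$ on $\C$, let $u^\square$ be the step function
equal to $\sup_Q|u|$ on each cell $Q$, and define
\begin{equation}\label{eq:N}
N(u)=N_{p,q}(u):=\|u^\square\|_{p,q}
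=\pi^{\frac1q}\Bigl\|\Bigl((2k+1)^{\nu}
\bigl\|(\sup\nolimits_Q|u|)_{Q\subset A_k}\bigr\|_{\ell^p}\Bigr)_{k\ge0}
\Bigr\|_{\ell^q}.
\end{equation}
The last equality holds because $A_k$ has area $\pi(2k+1)$ and each of its
cells occupies the fraction $1/(2k+1)$ of every circle in $A_k$.

We read off from \eqref{eq:N} that $N$ is homogeneous and increasing in
$|u|$, that $N^s$ is subadditive, and that $N(u)\le\liminf N(u_n)$ when
$u_n\to u$ pointwise. Moreover,
\begin{equation}\label{eq:point}
N(\delta_w)\asymp\omega(w),
\qquad\text{and hence}\qquad
\omega(w)|u(w)|\lesssim N(u).
\end{equation}
In particular, $u$ is tempered if $N(u)<\infty$. Finally, for sequences $a$
on $\Lambda$,
\begin{equation}\label{eq:seq}
N(a)\asymp\|\omega a\|_{\ell^{p,q}}
\qquad\text{if $\Lambda$ is admissible}.
\end{equation}
Indeed, $\omega\asymp(2k+1)^\nu$ on $A_k$. Also $\sup_Q|a|$ equals the
$\ell^p$ quasi-norm of $a$ on $\Lambda\cap Q$ when $p=\infty$, and is
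comparable to it when $\#(\Lambda\cap Q)$ is bounded.

\subsection{The maximal inequality}

For $c>0$ and an arbitrary function $u$, put
\[
\M_cu(z):=\sup_{\zeta\in\C}|u(\zeta)|e^{-c|z-\zeta|}.
\]

\begin{lemma}\label{lem:max}
Suppose that $v\ge0$ is Borel and
$|u(\zeta)|^s\le\int_{B(\zeta,8)}v^s\,dA$ for every $\zeta\in\C$. Then
$N(\M_cu)\lesssim\|v\|_{p,q}$ for each $c>0$.
\end{lemma}

\begin{proof}
Put $G(z):=e^{-cs|z|}$ and $V:=v^s$. If $z,z'$ lie in the same cell and
$\xi\in B(\zeta,8)$, then $|z-\xi|\le|z'-\zeta|+16$. Hence
$|u(\zeta)|^se^{-cs|z'-\zeta|}\le e^{16cs}(G*V)(z)$. Taking suprema over
$\zeta$ and $z'$, we get
\[
\bigl((\M_cu)^\square\bigr)^s\le e^{16cs}\,G*V.
\]
Since $G$ is radial,
\[
(G*V)(re^{it})=\int_\C G(r-\xi)V(e^{it}\xi)\,dA(\xi).
\]
Let $W(\xi):=M_{p/s}(V,|\xi|)$. As $p/s\ge1$, Minkowski's inequality in $t$
gives $M_{p/s}(G*V,r)\le(G*W)(r)$. The function $G*W$ is radial and
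$q/s\ge1$, so Young's inequality on $\C$ gives
\[
\|G*V\|_{p/s,\,q/s}\le\|G*W\|_{L^{q/s}}
\le\|G\|_{L^1}\|W\|_{L^{q/s}}=\|G\|_{L^1}\|v\|_{p,q}^s .
\]
Thus $N(\M_cu)^s\le e^{16cs}\|G\|_{L^1}\|v\|_{p,q}^s$.
\end{proof}

\begin{corollary}\label{cor:max}
For $c>0$, $w\in\C$, any function $u$, and any entire $f$,
\begin{align}
N(\M_cu)&\lesssim N(u),\label{eq:max}\\
N\bigl(e^{-c|\cdot-w|}\bigr)&\lesssim\omega(w),\label{eq:bump}\\
N(\widetilde f)&\asymp\|f\|_{\F^{p,q}}.\label{eq:fock}
\end{align}
If $f\in f_\alpha^{p,\infty}$, then
$N_{p,\infty}(\widetilde f\one_{\{|z|\ge\rho\}})\to0$ as $\rho\to\infty$.
\end{corollary}

\begin{proof}
For \eqref{eq:max}, take $v=u^\square$ in Lemma~\ref{lem:max}; the disk
$B(\zeta,8)$ contains the cell of $\zeta$. The case $u=\delta_w$ is
\eqref{eq:bump}. By Lemma~\ref{lem:local}(a) we may also take
$u=\widetilde f$ and $v=C|\widetilde f|$. This gives
\[
\|\widetilde f\|_{p,q}\le N(\widetilde f)\le N(\M_1\widetilde f)
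\lesssim\|\widetilde f\|_{p,q},
\]
which is \eqref{eq:fock}. For the last assertion, take
$u=\widetilde f\one_{\{|z|\ge\rho\}}$ and
$v=C|\widetilde f|\one_{\{|z|\ge\rho-1\}}$.
\end{proof}

By \eqref{eq:point} and \eqref{eq:fock}, a Cauchy sequence in $\F^{p,q}$
converges locally uniformly, and by lower semicontinuity of $N$ it converges
in $\F^{p,q}$. So $\F^{p,q}$ is complete for the invariant metric
$N(\widetilde f-\widetilde g)^s$. Likewise $\ell^{p,q}(\Lambda)$ is complete
for $\|b-b'\|_{\ell^{p,q}}^s$. The open mapping theorem for $F$-spaces
\cite[Corollary~2.12]{Rud} therefore applies to these spaces and to their
little subspaces.

\section{Local geometry of the restriction map}\label{sec:local}

\begin{proposition}\label{prop:bounded}
The map $R:\F^{p,q}\to\ell^{p,q}(\Lambda)$ is bounded if and only if
$\Lambda$ is admissible. The same holds for
$R:f_\alpha^{p,\infty}\to\ell_0^{p,\infty}(\Lambda)$.
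\end{proposition}

\begin{proof}
If $\Lambda$ is admissible, then \eqref{eq:seq} and \eqref{eq:fock} give
\begin{equation}\label{eq:R}
\|Rf\|_{\ell^{p,q}}\asymp N(\widetilde f\one_\Lambda)
\le N(\widetilde f)\asymp\|f\|_{\F^{p,q}}.
\end{equation}
For $f\in f_\alpha^{p,\infty}$, the same comparison and
Corollary~\ref{cor:max} show that the tails of $Rf$ tend to zero in
$\ell^{p,\infty}$.

Conversely, let $p<\infty$ and let either map be bounded. Take a cell $Q$, a
point $w\in Q$, and $f(z):=e^{\alpha z\overline w-\frac\alpha2|w|^2}$. Then
$|\widetilde f(z)|=e^{-\frac\alpha2|z-w|^2}\lesssim e^{-|z-w|}$. So $f$
lies in $f_\alpha^{p,\infty}$, and $\|f\|_{\F^{p,q}}\lesssim\omega(w)$ by
\eqref{eq:bump}. On $Q$ we have $\omega|\widetilde f|\gtrsim\omega(w)$,
whence
\[
\#(\Lambda\cap Q)^{\frac1p}\,\omega(w)\lesssim\|Rf\|_{\ell^{p,q}}
\lesssim\omega(w).
\]
Thus $\Lambda$ is relatively separated.
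\end{proof}

We shall work with two properties of $\Lambda$, stated in terms of
$N=N_{p,q}$.
\begin{itemize}[leftmargin=4em]
\item[\Sp{p,q}] $N(u)\lesssim N(u\one_\Lambda)$ for all $u\in\HH$ with
$N(u)<\infty$.
\item[\Ip{p,q}] Each sequence $a$ on $\Lambda$ with $N(a)<\infty$ equals
$u\one_\Lambda$ for some $u\in\HH$ with $N(u)\lesssim N(a)$.
\end{itemize}

\begin{proposition}\label{prop:restate}
\leavevmode
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\Lambda$ is sampling for $\F^{p,q}$ if and only if it is admissible
and satisfies \Sp{p,q}.
\item $\Lambda$ is interpolating for $\F^{p,q}$ if and only if it is
admissible and satisfies \Ip{p,q}.
\item If $\Lambda$ is interpolating for $f_\alpha^{p,\infty}$, then it
satisfies \Ip{p,\infty}.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from Proposition~\ref{prop:bounded} and \eqref{eq:R}. Part
(b) follows from Proposition~\ref{prop:bounded}, \eqref{eq:seq},
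\eqref{eq:fock} and the open mapping theorem.

In (c), the same reasoning gives \Ip{p,\infty} for finitely supported data.
For general $a$, choose $u_n\in\HH$ with
$u_n\one_\Lambda=a\one_{B(0,n)}$ and $N(u_n)\lesssim N(a)$. By
\eqref{eq:point} and Montel's theorem, a subsequence converges locally
uniformly to some $u\in\HH$. Then $u\one_\Lambda=a$, and
$N(u)\lesssim N(a)$ by lower semicontinuity.
\end{proof}

\section{Transfer between exponents}\label{sec:transfer}

\subsection{The commutator estimate}

\begin{lemma}\label{lem:comm}
Let $w\in\C$, $0<\eps\le1$ and $\theta(z):=e^{-\eps|z-w|}$. For every
tempered $u\in\HH$ we have, pointwise on $\C$,
\[
|P(\theta u)-\theta u|
\le C_\alpha\,\eps\,\min\bigl\{\M_1(\theta u),\ \theta\,\M_1u\bigr\},
\]
where $C_\alpha$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}(c),
\[
P(\theta u)(z)-\theta(z)u(z)
=\int_\C K(z,\zeta)\bigl(\theta(\zeta)-\theta(z)\bigr)u(\zeta)\,dA(\zeta).
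\]
Put $t:=|z-\zeta|$. The numbers $\theta(z)$ and $\theta(\zeta)$ differ by a
factor of at most $e^{\eps t}$, and $e^{\eps t}-1\le\eps e^t$ by convexity.
Therefore
\[
|\theta(\zeta)-\theta(z)|\,|u(\zeta)|
\le\eps e^{t}\min\{\theta(\zeta),\theta(z)\}\,|u(\zeta)|
\le\eps e^{2t}\min\bigl\{\M_1(\theta u)(z),\ \theta(z)\M_1u(z)\bigr\}.
\]
The claim follows with
$C_\alpha=\frac\alpha\pi\int_\C e^{2|\xi|-\frac\alpha2|\xi|^2}\,dA(\xi)$.
\end{proof}

\subsection{Sampling transfer}

\begin{theorem}\label{thm:S}
For each pair $0<p,q\le\infty$, property \Sp{p,q} is equivalent to the
following one.
\begin{itemize}[leftmargin=3em]
\item[\textnormal{(S)}] There are $C,c>0$ such that
$|u|\le C\M_c(u\one_\Lambda)$ on $\C$ for every tempered $u\in\HH$.
\end{itemize}
\end{theorem}

\begin{proof}
That (S) implies \Sp{p,q} is immediate from \eqref{eq:max}.

Assume \Sp{p,q}. Let $u\in\HH$ be tempered, let $w\in\C$, and take $\theta$
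as in Lemma~\ref{lem:comm}. Since $\theta^{1/2}u$ is bounded,
\eqref{eq:bump} shows that $N(\theta u)<\infty$. Put
$v:=P(\theta u)\in\HH$ and $h:=v-\theta u$. By Lemma~\ref{lem:comm} and
\eqref{eq:max},
\[
N(h)\lesssim\eps N(\theta u).
\]
In particular $N(v)<\infty$, so \Sp{p,q} applies to $v$ and gives
\[
N(\theta u)\lesssim N(v)+N(h)
\lesssim N(v\one_\Lambda)+N(h)
\lesssim N(\theta u\one_\Lambda)+\eps N(\theta u).
\]
The constants are independent of $u$, $w$ and $\eps$. Fix $\eps$ so small
that the last term can be absorbed. We have $\theta(w)=1$ and
$|\theta u\one_\Lambda|\le\M_{\eps/2}(u\one_\Lambda)(w)\,\theta^{1/2}$.
Hence \eqref{eq:point} and \eqref{eq:bump} give
\[
\omega(w)|u(w)|\lesssim N(\theta u)\lesssim N(\theta u\one_\Lambda)
\lesssim\omega(w)\,\M_{\eps/2}(u\one_\Lambda)(w).
\]
Dividing by $\omega(w)$, we obtain (S) with $c=\eps/2$.
\end{proof}

\subsection{Interpolation transfer}

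\begin{theorem}\label{thm:I}
For each pair $0<p,q\le\infty$, property \Ip{p,q} is equivalent to the
following one.
\begin{itemize}[leftmargin=3em]
\item[\textnormal{(I)}] $\Lambda$ is separated, and there are $C,c>0$ and
$\psi_\lambda\in\HH$, $\lambda\in\Lambda$, such that
$\psi_\lambda\one_\Lambda=\delta_\lambda$ and
$|\psi_\lambda(z)|\le Ce^{-c|z-\lambda|}$ on $\C$.
\end{itemize}
Under \textnormal{(I)}, one may take
$u=Ea:=\sum_{\lambda\in\Lambda}a(\lambda)\psi_\lambda$ in \Ip{p,q}.
\end{theorem}

\begin{proof}
Assume (I) and let $N(a)<\infty$. As $a$ is tempered and $\Lambda$ is
separated, the series $Ea$ converges locally uniformly. So $Ea\in\HH$ and
$(Ea)\one_\Lambda=a$. By separation again,
\[
|Ea(z)|\le C\,\M_{c/2}a(z)\sum_{\lambda\in\Lambda}e^{-\frac c2|z-\lambda|}
\lesssim\M_{c/2}a(z),
\]
and \eqref{eq:max} gives $N(Ea)\lesssim N(a)$.

Now assume \Ip{p,q}. Let $\lambda\in\Lambda$ and
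$\theta(z):=e^{-\eps|z-\lambda|}$. Start from $a_0:=\delta_\lambda$. Given
$a_n$ with $N(a_n)<\infty$, choose $u_n\in\HH$ with $u_n\one_\Lambda=a_n$
and $N(u_n)\lesssim N(a_n)$, and set
\[
v_n:=P(\theta u_n)\in\HH,\qquad
h_n:=u_n-\frac{v_n}{\theta},\qquad
a_{n+1}:=h_n\one_\Lambda .
\]
Lemma~\ref{lem:comm} gives $|h_n|\le C_\alpha\eps\,\M_1u_n$. So
$N(h_n)\lesssim\eps N(a_n)$ by \eqref{eq:max}, with a constant independent
of $n$, $\lambda$ and $\eps$. Fix $\eps$ so small that
$N(h_n)\le\frac12N(a_n)$. Then
\[
N(a_n)\le2^{-n}N(\delta_\lambda)\lesssim2^{-n}\omega(\lambda),
\qquad
N(v_n/\theta)\lesssim N(u_n)+N(h_n)\lesssim2^{-n}\omega(\lambda).
\]
By \eqref{eq:point} and the inequality
$\omega(\lambda)/\omega(z)\le(1+|z-\lambda|)^{|\nu|}$,
\[
|v_n(z)|\lesssim2^{-n}\theta(z)\frac{\omega(\lambda)}{\omega(z)}
\lesssim2^{-n}e^{-\frac\eps2|z-\lambda|}.
\]
Thus $\psi_\lambda:=\sum_{n\ge0}v_n$ converges uniformly, belongs to $\HH$,
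and has the required decay with $c=\eps/2$, uniformly in $\lambda$. On
$\Lambda$ we have $v_n=\theta(a_n-a_{n+1})$, and $a_n\to0$ pointwise by
\eqref{eq:point}. The sum telescopes to
$\psi_\lambda\one_\Lambda=\theta a_0=\delta_\lambda$.

Finally, if $\lambda,\mu\in\Lambda$ and $0<|\lambda-\mu|\le1$, then
Lemma~\ref{lem:local}(b) applied to $\psi_\lambda$ gives
$1\lesssim|\lambda-\mu|$. So $\Lambda$ is separated.
\end{proof}

\section{Sufficiency}\label{sec:suff}

\subsection{Interpolation}

Let $\Lambda$ be separated with $D^+(\Lambda)<\alpha/\pi$. By
Theorem~\ref{thm:seip} and Proposition~\ref{prop:restate}(b), it satisfies
\Ip{2,2}. By Theorem~\ref{thm:I}, it satisfies (I). The restriction maps
are bounded by Proposition~\ref{prop:bounded}. Theorem~\ref{thm:I},
\eqref{eq:seq} and \eqref{eq:fock} show that
\[
Tb(z):=e^{\frac\alpha2|z|^2}\sum_{\lambda\in\Lambda}
\frac{b_\lambda}{\omega(\lambda)}\,\psi_\lambda(z)
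\]
defines a bounded linear map $T:\ell^{p,q}(\Lambda)\to\F^{p,q}$ with
$RTb=b$.

Let $q=\infty$. If $b$ is finitely supported, then $\widetilde{Tb}$ decays
exponentially, so $Tb\in f_\alpha^{p,\infty}$. Such $b$ are dense in
$\ell_0^{p,\infty}(\Lambda)$, and $f_\alpha^{p,\infty}$ is closed. Hence $T$
maps $\ell_0^{p,\infty}(\Lambda)$ into $f_\alpha^{p,\infty}$. This proves
that (c) implies (a) and (b) in Theorem~\ref{thm:interpolation}, with
bounded linear right inverses.

\subsection{Sampling}

Let $\Lambda$ be admissible with $D^-_{\mathrm{sep}}(\Lambda)>\alpha/\pi$,
and choose a separated $\Gamma\subset\Lambda$ with $D^-(\Gamma)>\alpha/\pi$.
By Theorem~\ref{thm:seip} and Proposition~\ref{prop:restate}(a), $\Gamma$
satisfies \Sp{2,2}. By Theorem~\ref{thm:S}, it satisfies \Sp{p,q}, and then
so does the larger set $\Lambda$. Proposition~\ref{prop:restate}(a) shows
that $\Lambda$ is sampling for $\F^{p,q}$.

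\section{Necessity}\label{sec:nec}

\subsection{Sampling}

Let $\Lambda$ be sampling for $\F^{p,q}$. By
Proposition~\ref{prop:restate}(a) and Theorem~\ref{thm:S}, it is admissible
and satisfies (S). For $0<\eta<1$, let $\Gamma$ be a maximal subset of
$\Lambda$ whose points are at mutual distance at least $\eta$. Every point
of $\Lambda$ is within $\eta$ of $\Gamma$. For bounded $u\in\HH$, property
(S) and Lemma~\ref{lem:local}(b) therefore give
\[
\sup_\C|u|\lesssim\sup_\Lambda|u|
\lesssim\sup_\Gamma|u|+\eta\sup_\C|u|,
\]
with constants independent of $\eta$. For small $\eta$ the last term can be
absorbed. Since $N_{\infty,\infty}$ is the supremum norm, $\Gamma$ then
satisfies \Sp{\infty,\infty}, and hence \Sp{2,2} by Theorem~\ref{thm:S}.
Being separated, $\Gamma$ is sampling for $\F^2$ by
Proposition~\ref{prop:restate}(a). Theorem~\ref{thm:seip} yields
\[
D^-_{\mathrm{sep}}(\Lambda)\ge D^-(\Gamma)>\frac\alpha\pi .
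\]
This completes the proof of Theorem~\ref{thm:sampling}.\qed

\subsection{Interpolation}

Let $\Lambda$ be interpolating for $\F^{p,q}$ or for $f_\alpha^{p,\infty}$.
By Proposition~\ref{prop:restate}, it satisfies \Ip{p,q} or \Ip{p,\infty},
respectively. In either case Theorem~\ref{thm:I} shows that $\Lambda$ is
separated and satisfies \Ip{2,2}. By Proposition~\ref{prop:restate}(b), it
is interpolating for $\F^2$, and Theorem~\ref{thm:seip} gives
$D^+(\Lambda)<\alpha/\pi$. This completes the proof of
Theorem~\ref{thm:interpolation}.\qed

\begin{thebibliography}{99}

\bibitem{ABK}
A.~Aldroubi, A.~Baskakov, and I.~Krishtal,
\emph{Slanted matrices, Banach frames, and sampling},
J. Funct. Anal. \textbf{255} (2008), 1667--1691.

\bibitem{CT}
J.~M. Combes and L.~Thomas,
\emph{Asymptotic behaviour of eigenfunctions for multiparticle
Schr\"odinger operators},
Comm. Math. Phys. \textbf{34} (1973), 251--270.

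\bibitem{DL}
P.~D'Ancona and R.~Luc\`a,
\emph{Stein--Weiss and Caffarelli--Kohn--Nirenberg inequalities with angular
integrability},
J. Math. Anal. Appl. \textbf{388} (2012), 1061--1079.

\bibitem{FT}
X.~Fang and P.~T. Tien,
\emph{Sampling and interpolation in Gaussian mixed-norm Fock spaces},
arXiv:2609.23572, 2026.

\bibitem{FT2}
X.~Fang and P.~T. Tien,
\emph{Sharp Gaussian mixed-norm theory for Fock spaces},
arXiv:2609.26821, 2026.

\bibitem{GHOR}
K.~Gr\"ochenig, A.~Haimi, J.~Ortega-Cerd\`a, and J.~L. Romero,
\emph{Strict density inequalities for sampling and interpolation in weighted
spaces of holomorphic functions},
J. Funct. Anal. \textbf{277} (2019), 108282.

\bibitem{Jaf}
S.~Jaffard,
\emph{Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur
diagonale et quelques applications},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{7} (1990), 461--476.

\bibitem{Lyu}
Yu.~I. Lyubarskii,
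\emph{Frames in the Bargmann space of entire functions},
Adv. Soviet Math., vol.~11, Amer. Math. Soc., Providence, RI, 1992,
pp.~167--180.

\bibitem{Pee}
J.~Peetre,
\emph{On spaces of Triebel--Lizorkin type},
Ark. Mat. \textbf{13} (1975), 123--130.

\bibitem{Rud}
W.~Rudin,
\emph{Functional Analysis}, 2nd ed., McGraw-Hill, New York, 1991.

\bibitem{Seip}
K.~Seip,
\emph{Density theorems for sampling and interpolation in the Bargmann--Fock
space. I},
J. Reine Angew. Math. \textbf{429} (1992), 91--106.

\bibitem{SW}
K.~Seip and R.~Wallst\'en,
\emph{Density theorems for sampling and interpolation in the Bargmann--Fock
space. II},
J. Reine Angew. Math. \textbf{429} (1992), 107--113.

\bibitem{ShinSun}
C.~E. Shin and Q.~Sun,
\emph{Stability of localized operators},
J. Funct. Anal. \textbf{256} (2009), 2417--2439.

\bibitem{Sj}
J.~Sj\"ostrand,
\emph{Wiener type algebras of pseudodifferential operators},
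S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles 1994--1995,
\'Ecole Polytechnique, Palaiseau, 1995, Exp. No.~IV.

\bibitem{Sun}
Q.~Sun,
\emph{Wiener's lemma for infinite matrices},
Trans. Amer. Math. Soc. \textbf{359} (2007), 3099--3123.

\bibitem{Tes}
R.~Tessera,
\emph{Left inverses of matrices with polynomial decay},
J. Funct. Anal. \textbf{259} (2010), 2793--2813.

\end{thebibliography}
\end{document}
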